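\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\vs}{\vskip0.3cm}
\renewcommand{\thefootnote}{}
\begin{document}

\title{Neumann and Dirichlet Eigenvalues of Convex Domains in a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{Key words and phrases: Dirichlet and Neumann eigenvalues, Levine--Weinberger inequality, convex domain, sphere, Steklov problem, Reilly's formula.}

\begin{abstract}
We prove that the Neumann and Dirichlet eigenvalues of every convex domain in the unit $n$-sphere satisfy $\mu_{k+n}\leq\lambda_k$ for all $k$. This is the spherical form of the inequality of Payne and Levine--Weinberger. The shift $n$ is optimal, and the hemisphere is the only smooth domain for which equality occurs. We also obtain a Robin version, an upper bound for the $n$-th Steklov eigenvalue of the Helmholtz equation, and the same inequality for horoconvex domains in a hyperbolic space.
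\end{abstract}

\section{Introduction and Statement of the Results}

Let $n\geq 2$ and let $\Om$ be a bounded connected domain with Lipschitz boundary in the unit sphere ${\mathbf S}^n$, the Euclidean space ${\mathbf R}^n$ or the hyperbolic space ${\mathbf H}^n$ of curvature $-1$. Write $\ov\Delta$ and $\ov\na$ for the Laplacian and the gradient of $\Om$, and $\nu$ for the outward unit normal of $\pa\Om$. We compare the Dirichlet problem
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
\ov\Delta u+\lambda u=0 & \mbox{in }\Om,\\
u=0 & \mbox{on }\pa\Om,
\end{array}\right.
\end{equation}
with the Robin problem
\begin{equation}\label{rob}
\left\{\begin{array}{ll}
\ov\Delta u+\mu u=0 & \mbox{in }\Om,\\
\pa_\nu u+\beta u=0 & \mbox{on }\pa\Om,
\end{array}\right.
\end{equation}
where $\beta$ is a continuous function on $\pa\Om$. Their eigenvalues, listed with multiplicity, are
$$
0<\lambda_1<\lambda_2\leq\cdots\rightarrow+\infty,\qquad
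\mu_1(\beta)<\mu_2(\beta)\leq\cdots\rightarrow+\infty,
$$
and
\begin{equation}\label{minmax}
\mu_j(\beta)=\min_{\substack{W\subset H^1(\Om)\\ \dim W=j}}\ \max_{0\neq u\in W}
\frac{\int_\Om|\ov\na u|^2+\int_{\pa\Om}\beta u^2}{\int_\Om u^2}.
\end{equation}
For $\beta=0$ we get the Neumann eigenvalues $\mu_j=\mu_j(0)$, so that $\mu_1=0$. On a hemisphere of ${\mathbf S}^n$ the Dirichlet and Neumann eigenfunctions are the spherical harmonics that are odd and even, respectively, with respect to the equator. Hence, in this case,
\begin{equation}\label{hemi}
\lambda_1=n=\mu_2=\cdots=\mu_{n+1},\qquad \mu_{n+2}=2(n+1).
\end{equation}

In 1955 Payne [10] showed that $\mu_{k+2}\leq\lambda_k$ for convex plane domains. Levine and Weinberger [8] extended this to
\begin{equation}\label{LW}
\mu_{k+n}\leq\lambda_k,\qquad k=1,2,\cdots,
\end{equation}
for convex domains in ${\mathbf R}^n$. The weaker inequality $\mu_{k+1}\leq\lambda_k$ was proved for Euclidean domains with non-negative mean curvature in [2, 8], and for all Euclidean domains by Friedlander [5] and Filonov [4].

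Less is known on the sphere. There even $\mu_2\leq\lambda_1$ fails for geodesic balls larger than a hemisphere (cf.\ [1, 9]). Ashbaugh and Levine [1] proved that $\mu_{k+1}\leq\lambda_k$ if the mean curvature of $\pa\Om$ is non-negative. For smooth convex domains, Hsu and Wang [6] obtained
\begin{equation}\label{HW}
\mu_{k+[(n+1)/2]}\leq\lambda_k,
\end{equation}
which has about half of the Euclidean shift. To our knowledge, (\ref{HW}) is the best result available, and whether (\ref{LW}) holds for convex spherical domains has remained open in every dimension, including Payne's case $n=2$.

We answer this question. A domain $\Om\subset{\mathbf S}^n$ is called {\it convex} if it is the intersection of ${\mathbf S}^n$ with an open convex cone $C\neq{\mathbf R}^{n+1}$ with vertex at the origin.
\vs
{\bf Theorem 1.1.} {\it Let $\Om$ be a convex domain in ${\mathbf S}^n$. Then
\begin{equation}\label{main}
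\mu_{k+n}\leq\lambda_k,\qquad k=1,2,\cdots.
\end{equation}
If $\pa\Om$ is smooth, then equality holds for some $k$ if and only if $\Om$ is a hemisphere.}
\vs
By (\ref{hemi}), there is no dimension in which $k+n$ can be replaced by $k+n+1$. For smooth domains the proof leaves room for a positive Robin coefficient. Let $H$ be the mean curvature of $\pa\Om$, that is, the average of its principal curvatures.
\vs
{\bf Theorem 1.2.} {\it Let $\Om$ be a convex domain with smooth boundary in ${\mathbf S}^n$ which is not a hemisphere. If $\beta\leq\frac{n-1}2H$ on $\pa\Om$, then}
\begin{equation}\label{robin}
\mu_{k+n}(\beta)<\lambda_k,\qquad k=1,2,\cdots.
\end{equation}

As Friedlander [5] observed, such inequalities are statements about a Steklov problem. If $\lambda$ is not a Dirichlet eigenvalue, the problem
\begin{equation}\label{stek}
\left\{\begin{array}{ll}
\ov\Delta u+\lambda u=0 & \mbox{in }\Om,\\
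\pa_\nu u=pu & \mbox{on }\pa\Om,
\end{array}\right.
\end{equation}
has a discrete spectrum $p_1(\lambda)\leq p_2(\lambda)\leq\cdots\rightarrow+\infty$. Our next result bounds its first $n$ eigenvalues uniformly in $\lambda$.
\vs
{\bf Theorem 1.3.} {\it Let $\Om$ be a convex domain with smooth boundary in ${\mathbf S}^n$ and assume that $H\geq c$ for a positive constant $c$. If $\lambda>\lambda_1$ is not a Dirichlet eigenvalue of $\Om$, then}
\begin{equation}
p_n(\lambda)<-\frac{(n-1)c}2.
\end{equation}

For domains in ${\mathbf H}^n$, Mazzeo [9] proved that $\mu_{k+1}\leq\lambda_k$. We get the full shift under a stronger form of convexity.
\vs
{\bf Theorem 1.4.} {\it Let $\Om\subset{\mathbf H}^n$ be a domain with smooth boundary whose closure lies in an open geodesic ball of radius $R$. If the principal curvatures of $\pa\Om$ are at least $\tanh R$, then $\mu_{k+n}<\lambda_k$ for all $k\geq1$. In particular, this holds for every bounded smooth domain whose principal curvatures are at least $1$.}
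\vs
Our approach resembles the way in which Xia and Wang [13] estimate Wentzell and Steklov eigenvalues. They use Reilly's formula [11] to obtain a quadratic expression in the boundary data of a solution, and control it by a lower bound on the principal curvatures. For their isoperimetric bounds they use $n$ test functions attached to a suitably placed origin. Both devices have analogues here. Reilly's formula for a Dirichlet eigenfunction $\phi$ is the trace of a quadratic form on the Killing fields $K$, namely the Steklov energy of the derivative $K\phi$. Convexity gives a sign to every term of this form but one, which is due to the curvature of the sphere. We then place the origin so that this term has the right sign too, for the $n$ rotations which move the origin along geodesics.

Taking derivatives of $\phi$ as test functions is the idea of Payne, Aviles and Levine--Weinberger, and it was carried over to the sphere in [1, 6]. We claim no novelty for it or for the computation in Lemma 2.1. The new step is the choice of the origin in Lemma 2.3. It is a Perron--Frobenius vector (cf.\ [3]) of a matrix built from the boundary values of $|\ov\na\phi|^2$.

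We do not treat the conjecture that (\ref{LW}) holds for Euclidean domains without any convexity, nor general convex domains in ${\mathbf H}^n$. For recent progress in dimension two, see [7, 12].

\section{Proofs of Theorems 1.1--1.3}

In this section $\pa\Om$ is smooth, except in the proof of Theorem 1.1. The connection of the ambient space is also denoted by $\ov\na$, while $\na$, ${\rm div}$ and $\Delta$ refer to $\pa\Om$. The second fundamental form of $\pa\Om$ is $\sigma(X,Y)=\la\ov\na_X\nu,Y\ra$, with trace $(n-1)H$. It is non-negative when $\Om$ is convex.

Fix $k\geq1$. Let $\phi_1,\cdots,\phi_k$ be orthonormal eigenfunctions of (\ref{dir}) for $\lambda_1,\cdots,\lambda_k$, and set
$$
\phi=\phi_k,\qquad h=\pa_\nu\phi|_{\pa\Om}.
$$
These functions are smooth up to the boundary. A nontrivial solution of $\ov\Delta u+\lambda_ku=0$ cannot vanish together with $\pa_\nu u$ on a nonempty open subset of $\pa\Om$. Otherwise its extension by zero across that subset would be a solution, hence real analytic, hence zero. In particular, $h\neq0$ on a dense subset of $\pa\Om$. Since $\phi=0$ on $\pa\Om$, Reilly's formula [11] for $\phi$ reads
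\begin{equation}\label{reilly}
\int_\Om\left(|\ov\na^2\phi|^2+{\rm Ric}(\ov\na\phi,\ov\na\phi)-(\ov\Delta\phi)^2\right)
=-(n-1)\int_{\pa\Om}Hh^2.
\end{equation}

On $H^1(\Om)$ we define the symmetric bilinear form
$$
Q_\beta(u,v)=\int_\Om\left(\la\ov\na u,\ov\na v\ra-\lambda_kuv\right)+\int_{\pa\Om}\beta uv,
$$
and write $Q_\beta(u)=Q_\beta(u,u)$. For a Killing field $K$ of the ambient space, put $K\phi=\la K,\ov\na\phi\ra$. Along $\pa\Om$ we decompose $K=K^T+K_\nu\nu$ with $K^T$ tangent to $\pa\Om$. The first two lemmas hold in each of the three ambient spaces.
\vs
{\bf Lemma 2.1.} {\it Every Killing field $K$ satisfies
\begin{equation}\label{flux}
\int_{\pa\Om}h^2K_\nu=0,
\end{equation}
\begin{equation}\label{orth}
Q_\beta(\psi,K\phi)=0\quad\mbox{for all }\psi\in H^1_0(\Om),
\end{equation}
and}
\begin{equation}\label{key}
Q_\beta(K\phi)=-\frac12\int_{\pa\Om}h^2\Big(\sigma(K^T,K^T)+\big((n-1)H-2\beta\big)K_\nu^2+\la\ov\na_KK,\nu\ra\Big).
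\end{equation}

{\it Proof.} Set $w=K\phi$. Killing fields commute with the Laplacian, so $\ov\Delta w+\lambda_kw=0$. On $\pa\Om$ we have $\ov\na\phi=h\nu$ and $w=hK_\nu$. Green's formula gives
\begin{equation}\label{green}
Q_\beta(u,w)=\int_{\pa\Om}u(\pa_\nu w+\beta w),\qquad u\in H^1(\Om),
\end{equation}
which implies (\ref{orth}). It also gives
$$
0=\int_\Om(w\ov\Delta\phi-\phi\ov\Delta w)=\int_{\pa\Om}wh,
$$
which is (\ref{flux}).

We now use the two boundary identities that underlie (\ref{reilly}). For $X$ tangent to $\pa\Om$,
\begin{align*}
\ov\na^2\phi(X,\nu)&=Xh-\sigma(X,\na\phi)=Xh,\\
\ov\na^2\phi(\nu,\nu)&=\ov\Delta\phi-\Delta\phi-(n-1)Hh=-(n-1)Hh.
\end{align*}
As $\ov\na K$ is skew-symmetric, $\la\ov\na_\nu K,\ov\na\phi\ra=h\la\ov\na_\nu K,\nu\ra=0$. Hence
$$
\pa_\nu w=\ov\na^2\phi(K,\nu)=\la K^T,\na h\ra-(n-1)HK_\nu h.
$$
Taking $u=w$ in (\ref{green}) and integrating by parts on $\pa\Om$, we obtain
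\begin{equation}\label{half}
Q_\beta(w)=-\frac12\int_{\pa\Om}h^2\,{\rm div}(K_\nu K^T)-\int_{\pa\Om}\big((n-1)H-\beta\big)K_\nu^2h^2.
\end{equation}
The skew-symmetry of $\ov\na K$ also yields
$$
{\rm div}K^T=-(n-1)HK_\nu,\qquad \la\ov\na_{K^T}K,\nu\ra=\la\ov\na_KK,\nu\ra.
$$
Therefore
$$
{\rm div}(K_\nu K^T)=\sigma(K^T,K^T)+\la\ov\na_KK,\nu\ra-(n-1)HK_\nu^2.
$$
Inserting this in (\ref{half}) proves (\ref{key}).
\vs
On ${\mathbf S}^n$, summing (\ref{key}) with $\beta=0$ over the rotation fields $x_i\pa_j-x_j\pa_i$, $i<j$, gives back (\ref{reilly}). The terms $\la\ov\na_KK,\nu\ra$ cancel in the sum. To gain more than one eigenvalue we must deal with them individually.
\vs
{\bf Lemma 2.2.} {\it Let ${\cal K}$ be an $r$-dimensional space of Killing fields such that $Q_\beta(K\phi)<0$ for all nonzero $K\in{\cal K}$. Then $\mu_{k+r}(\beta)<\lambda_k$.}
\vs
{\it Proof.} Let $E={\rm span}\{\phi_1,\cdots,\phi_k\}$ and $W=\{\psi+K\phi:\ \psi\in E,\ K\in{\cal K}\}$. If $K\phi\in H^1_0(\Om)$ for some $K\in{\cal K}$, then $Q_\beta(K\phi)=0$ by (\ref{orth}), and so $K=0$. Thus $\dim W=k+r$. Since $Q_\beta\leq0$ on $E$, we have from (\ref{orth})
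\begin{equation}\label{split}
Q_\beta(\psi+K\phi)=Q_\beta(\psi)+Q_\beta(K\phi)\leq0,
\end{equation}
and the inequality is strict if $K\neq0$.

Suppose that $\mu_{k+r}(\beta)\geq\lambda_k$. Choose a nonzero $u=\psi+K\phi\in W$ which is orthogonal in $L^2(\Om)$ to the first $k+r-1$ eigenfunctions of (\ref{rob}). Expanding $u$ in the eigenfunctions of (\ref{rob}), we see that $Q_\beta(u)\geq0$, with equality only if $u$ solves (\ref{rob}) with $\mu=\lambda_k$. By (\ref{split}), equality holds and $K=0$. Then $u=\psi$ vanishes on $\pa\Om$, and the Robin condition gives $\pa_\nu u=0$ there. This forces $u=0$, a contradiction.
\vs
We now regard ${\mathbf S}^n$ as a subset of ${\mathbf R}^{n+1}$, so that the position vector $x$ and the normal $\nu$ are vectors of ${\mathbf R}^{n+1}$. For a unit vector $e$ and $v\perp e$, consider the Killing field
\begin{equation}\label{Kv}
K_v(x)=\la x,e\ra v-\la x,v\ra e.
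\end{equation}
For fixed $e$, these fields form a space of dimension $n$.
\vs
{\bf Lemma 2.3.} {\it Let $\Om={\mathbf S}^n\cap C$ be a convex domain with smooth boundary, and assume that the closed cone $\ov C$ contains no line. Then there is a unit vector $e$ such that}
\begin{equation}\label{sign}
\int_{\pa\Om}h^2\la\ov\na_{K_v}K_v,\nu\ra\geq0\qquad\mbox{\it for all }v\perp e.
\end{equation}

{\it Proof.} Define a linear map $P$ of ${\mathbf R}^{n+1}$ by
$$
Py=-\int_{\pa\Om}h^2\la\nu,y\ra\,x.
$$
For $y,z\in{\mathbf R}^{n+1}$, apply (\ref{flux}) to the Killing field $x\mapsto\la x,y\ra z-\la x,z\ra y$. This gives $\la Py,z\ra=\la Pz,y\ra$, so $P$ is symmetric.

At each $x\in\pa\Om$ the hyperplane $\nu(x)^\perp$ supports the convex cone $\ov C$, that is, $\la\nu(x),y\ra\leq0$ for all $y\in\ov C$. For such $y$, the vector $Py$ is therefore an integral of non-negative multiples of points of $\ov C$. Thus
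\begin{equation}\label{cone}
P(\ov C)\subset\ov C.
\end{equation}

Let $\rho$ be the largest absolute value of an eigenvalue of $P$. We {\it claim} that $\rho$ is an eigenvalue. This is clear if $\rho=0$. If $\rho>0$ and the claim fails, then $-\rho$ is an eigenvalue and all the other eigenvalues lie in $(-\rho,\rho)$. As $C$ is open, it contains a vector $y$ whose orthogonal projection $y_-$ to the eigenspace of $-\rho$ is nonzero. Then
$$
(P/\rho)^{2j}y\rightarrow y_-,\qquad(P/\rho)^{2j+1}y\rightarrow-y_-\qquad(j\rightarrow\infty).
$$
By (\ref{cone}), both $y_-$ and $-y_-$ belong to $\ov C$. This is impossible since $\ov C$ contains no line, and the claim follows.

Take a unit vector $e$ with $Pe=\rho e$, and let $v\perp e$. The field $K_v$ is linear in $x$, so $\ov\na_{K_v}K_v$ is the component tangent to ${\mathbf S}^n$ of
$$
K_v(K_v(x))=-|v|^2\la x,e\ra e-\la x,v\ra v.
$$
Since $\nu$ is tangent to ${\mathbf S}^n$, we conclude that
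$$
\int_{\pa\Om}h^2\la\ov\na_{K_v}K_v,\nu\ra=|v|^2\la Pe,e\ra+\la Pv,v\ra\geq\rho|v|^2-\rho|v|^2=0,
$$
which is (\ref{sign}).
\vs
{\it Proof of Theorem 1.2.} Write $\Om={\mathbf S}^n\cap C$. We first check that $\ov C$ contains no line. If $\pm y\in\ov C$ for a unit vector $y$, then $y\in\pa\Om$, and the tangent cone of $\ov C$ at $y$ is $\ov C+{\mathbf R}y=\ov C$. As $\pa\Om$ is smooth at $y$, this tangent cone is a half-space. Then $\Om$ is a hemisphere, contrary to our assumption.

It follows that $\ov\Om$ lies in an open hemisphere. At a point of $\pa\Om$ farthest from its center, $\pa\Om$ touches a geodesic sphere of radius less than $\pi/2$ from the inside. Hence $\sigma$ is positive definite on some nonempty open set $U\subset\pa\Om$.

Let $e$ be given by Lemma 2.3 and let $K=K_v$, where $0\neq v\perp e$. Since $2\beta\leq(n-1)H$ and $\sigma\geq0$, we get from (\ref{key}) and (\ref{sign}) that
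\begin{equation}\label{neg}
Q_\beta(K\phi)\leq-\frac12\int_{\pa\Om}h^2\sigma(K^T,K^T)\leq0.
\end{equation}
Suppose that $Q_\beta(K\phi)=0$. As $h\neq0$ on a dense set, (\ref{neg}) shows that $K^T=0$ on $U$. For every vector $X$ tangent to $U$ we then have
$$
0=\la\ov\na_XK,X\ra=K_\nu\,\sigma(X,X),
$$
so that $K=0$ on $U$. But the zero set of (\ref{Kv}) is a great sphere of dimension $n-2$, and it cannot contain the $(n-1)$-dimensional set $U$. Therefore $Q_\beta(K\phi)<0$. Lemma 2.2 with ${\cal K}=\{K_v:\ v\perp e\}$ now gives (\ref{robin}). Theorem 1.2 is proved.
\vs
{\it Proof of Theorem 1.1.} If $\pa\Om$ is smooth and $\Om$ is not a hemisphere, then $H\geq0$, and Theorem 1.2 with $\beta=0$ gives strict inequality for every $k$. For a hemisphere, equality holds for $k=1$ by (\ref{hemi}). It remains to prove (\ref{main}) for an arbitrary convex domain $\Om$.

Such a domain lies in an open hemisphere. Central projection takes great circles to lines, and maps $\Om$ onto an open convex subset of ${\mathbf R}^n$. This subset is an increasing union of bounded smooth convex domains. Projecting back, we find smooth convex domains $\Om_1\subset\Om_2\subset\cdots$ with union $\Om$, none of which is a hemisphere. Set $N=k+n$. Theorem 1.2 and the density of $C_c^\infty(\Om)$ in $H^1_0(\Om)$ give
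\begin{equation}\label{approx}
\mu_N(\Om_j)<\lambda_k(\Om_j),\qquad\lim_{j\rightarrow\infty}\lambda_k(\Om_j)=\lambda_k(\Om).
\end{equation}

Choose a geodesic ball $B(o,2r_0)\subset\Om_1$. Since $\Om$ contains no pair of antipodal points, it does not meet $B(-o,2r_0)$. In polar coordinates $(r,\theta)$ about $o$ we can thus write
$$
\Om_j=\{r<R_j(\theta)\},\qquad\Om=\{r<R(\theta)\},\qquad 2r_0\leq R_j\leq R\leq\pi-2r_0.
$$
The functions $R_j$ and $R$ are continuous by convexity, and $R_j$ increases to $R$. By Dini's theorem, $\epsilon_i=\max(R-R_i)\rightarrow0$. On each interval $[r_0,R_j(\theta)]$, which has length at least $r_0$, the volume density $\sin^{n-1}r$ is bounded below by a fixed positive number, and
$$
\sup_r u^2\leq C_0\int_{r_0}^{R_j(\theta)}\left(u^2+(\pa_ru)^2\right)dr
$$
with $C_0$ depending only on $r_0$. Integration over $\theta$ yields
\begin{equation}\label{tail}
\int_{\Om_j\setminus\Om_i}u^2\leq C_1\epsilon_i\|u\|^2_{H^1(\Om_j)},\qquad i\leq j,\quad u\in H^1(\Om_j),
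\end{equation}
where $C_1$ depends only on $n$ and $r_0$.

Let $u_{j,1},\cdots,u_{j,N}$ be the first $N$ orthonormal Neumann eigenfunctions of $\Om_j$. Their $H^1$ norms are uniformly bounded by (\ref{approx}). Along a subsequence, $u_{j,l}$ converges to a function $u_l\in H^1(\Om)$, weakly in $H^1(\Om_i)$ and strongly in $L^2(\Om_i)$ for every $i$. By (\ref{tail}), the functions $u_1,\cdots,u_N$ are orthonormal in $L^2(\Om)$. If $u=\sum a_lu_l$ with $\sum a_l^2=1$, then for every $i$
$$
\int_{\Om_i}|\ov\na u|^2\leq\liminf_{j\rightarrow\infty}\int_{\Om_j}\Big|\ov\na\sum_la_lu_{j,l}\Big|^2
\leq\liminf_{j\rightarrow\infty}\mu_N(\Om_j)\leq\lambda_k(\Om).
$$
Letting $i\rightarrow\infty$ and using (\ref{minmax}), we get $\mu_N(\Om)\leq\lambda_k(\Om)$. Theorem 1.1 is proved.
\vs
{\it Proof of Theorem 1.3.} Choose $k\geq1$ with $\lambda_k<\lambda<\lambda_{k+1}$ and set $\beta=(n-1)c/2$. Since $H>0$, the domain is not a hemisphere. By Theorem 1.2, the quadratic form
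$$
q(u)=\int_\Om\left(|\ov\na u|^2-\lambda u^2\right)+\beta\int_{\pa\Om}u^2
$$
has index at least $k+n$ on $H^1(\Om)$. Let ${\cal H}$ be the space of solutions of $\ov\Delta u+\lambda u=0$ in $H^1(\Om)$. As $\lambda$ is not a Dirichlet eigenvalue, $H^1(\Om)=H^1_0(\Om)\oplus{\cal H}$, and Green's formula shows that this sum is $q$-orthogonal. The index of $q$ on $H^1_0(\Om)$ is $k$. So there is an $n$-dimensional subspace of ${\cal H}$ whose nonzero elements satisfy
$$
\int_\Om\left(|\ov\na u|^2-\lambda u^2\right)<-\beta\int_{\pa\Om}u^2.
$$
The min-max principle for (\ref{stek}) then gives $p_n(\lambda)<-\beta$, as required.

\section{Proof of Theorem 1.4}

We keep the notation of Section 2 and realize ${\mathbf H}^n$ as a sheet of the hyperboloid $\la x,x\ra=-1$ in Minkowski space. Let $o$ be the center of the given ball. For $v\perp o$, the field
$$
K_v(x)=\la x,v\ra o-\la x,o\ra v
$$
is a Killing field of ${\mathbf H}^n$, and these fields form a space ${\cal K}$ of dimension $n$.

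Let $K=K_v$ with $|v|=1$, and let $s(x)$ be the distance from $x$ to the geodesic through $o$ in the direction $v$. Then
$$
|K|^2=\la x,o\ra^2-\la x,v\ra^2=\cosh^2s.
$$
Every Killing field satisfies $\ov\na_KK=-\frac12\ov\na|K|^2$. Hence
\begin{equation}\label{h1}
|\la\ov\na_KK,\nu\ra|\leq\cosh s\sinh s=|K|^2\tanh s.
\end{equation}
On the other hand, the assumption on the principal curvatures and $n\geq2$ imply
\begin{equation}\label{h2}
\sigma(K^T,K^T)+(n-1)HK_\nu^2\geq|K|^2\tanh R.
\end{equation}
On $\pa\Om$ we have $s\leq d(o,\cdot)<R$. It follows from (\ref{key}), (\ref{h1}) and (\ref{h2}) that
$$
Q_0(K\phi)\leq-\frac12\int_{\pa\Om}h^2|K|^2(\tanh R-\tanh s)<0.
$$
By homogeneity, $Q_0(K\phi)<0$ for all nonzero $K\in{\cal K}$, and Lemma 2.2 gives $\mu_{k+n}<\lambda_k$. The last assertion of the theorem holds because $\tanh R<1$ for every $R$. Theorem 1.4 is proved.

\end{document}
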